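\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}

\title[A wave-Klein-Gordon system with slowly decaying data]{Global solutions of a wave-Klein-Gordon system in one space dimension with slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

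\section{Introduction}

We study how slowly small initial data may decay at spatial infinity and still produce a global, scattering solution of the model problem
\begin{equation}\label{eq main}
\left\{
\aligned
&\Box u = v^3,\\
&\Box v + c^2v = N^{ij}\del_iu\,\del_ju
\endaligned
\right.
\end{equation}
in $\RR^{1+1}$, with
\begin{equation}\label{eq data}
(u,\del_tu,v,\del_tv)|_{t=0} = \dd = (u_0,u_1,v_0,v_1).
\end{equation}
Here $\Box=\del_t^2-\del_x^2$, $c>0$, and the $N^{ij}$ are real constants. By rescaling we take $c=1$. We write
\[
N^{ij}\del_iu\,\del_ju = aq^2+bpq+a'p^2,\qquad p=(\del_t+\del_x)u,\quad q=(\del_t-\del_x)u .
\]
The \emph{null condition} means that $a=a'=0$.

The small data theory of Klein-Gordon equations goes back to Klainerman \cite{Kl} and Shatah \cite{Sh}. Coupling with a wave equation calls for new arguments, since the scaling vector field is then unavailable. In three space dimensions such arguments were found by Georgiev \cite{Ge}, Katayama \cite{Ka}, LeFloch and Ma \cite{LM}, and Ionescu and Pausader \cite{IP}. For two dimensions see \cite{Do,DMY}. In one dimension free waves do not decay at all. Global results are known there for wave equations with null forms \cite{LYY,Zha} and for Klein-Gordon equations \cite{De,St}.

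The system \eqref{eq main} was treated by Ma \cite{Ma}, who extended the hyperboloidal foliation beyond the light cone and proved global existence for small data. His proof uses the null condition. For both components, it needs at least nine derivatives and Lorentz boosts of the data to be small in $L^2$ with the weight $\jb{x}^{\gamma}$, $\gamma>1$ (Theorem 1.1 and Section 6 of the preprint version). To our knowledge this has remained the best result on \eqref{eq main}. The closest recent work is that of Zhao \cite{Zhao}, who treats a different coupling, $u_tv_x-u_xv_t$, for compactly supported data.

Both works use vector fields and the decay rate $t^{-1/2}$ of $v$. This rate is lost for the data we consider, and we work instead with resonances. Suppose that at length scale $R$ the $L^2$ norms of $\del u$ and $v$ are $R^{-\gamma}$ and $R^{-\beta}$. Two crossing waves can then generate a Klein-Gordon wave of norm $R^{1/2-2\gamma}$. Conversely, a Klein-Gordon wave of width $R$ that crosses two packets of width $R^{1/2}$ can generate a wave of norm $R^{-2\beta}$. The lines $\beta=2\gamma-\frac12$ and $\gamma=2\beta$ meet at $(\frac13,\frac16)$. Our main estimate shows that no cubic interaction is essentially stronger than the one just described.

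Several of the tools are borrowed. Weights in the two null variables are used in \cite{LYY}. Bilinear $L^2$ estimates and the decomposition into modulated free waves come from \cite{Bo1,KM}, and the distinction between resonance in time and in space comes from \cite{GMS}. Testing optimality on Taylor coefficients follows \cite{Bo2}. The iteration in our blow-up proof is of the type used in \cite{Jo,AKT}.

The paper has two parts. Part 1 (Sections \ref{sec decomp} and \ref{sec trilinear}) decomposes Klein-Gordon solutions and estimates their cubic products along characteristics. Part 2 (Sections \ref{sec existence} to \ref{sec blowup}) applies this to \eqref{eq main}. To state the results, let $\|f\|_{H^{m,\gamma}}=\sum_{j\le m}\|\jb{x}^\gamma\del_x^jf\|_{L^2}$ and
\[
\|\dd\|_{\Hcal^m_{\gamma,\beta}}=\|u_0'\|_{H^{m,\gamma}}+\|u_1\|_{H^{m,\gamma}}+\|v_0\|_{H^{m+1,\beta}}+\|v_1\|_{H^{m,\beta}},
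\]
where $u_0$ is taken modulo constants. Let
\[
\Rcal=\{(\gamma,\beta):\ \gamma<2\beta,\quad \beta<2\gamma-\tfrac12,\quad \gamma<\tfrac38\}.
\]
This triangle contains $(\frac13+3r,\frac16+2r)$ for all small $r>0$. Hence any pair with $\gamma>\frac13$, $\beta>\frac16$ can be lowered to a pair in $\Rcal$.

\begin{theorem}\label{thm main}
Assume the null condition, and let $\gamma>\frac13$ and $\beta>\frac16$. There is $\vep_0>0$ such that, if $\vep:=\|\dd\|_{\Hcal^2_{\gamma,\beta}}\le\vep_0$, then \eqref{eq main}--\eqref{eq data} has a unique global $C^2$ solution. If $(\gamma,\beta)\in\Rcal$, then for $t\ge0$
\begin{equation}\label{eq bounds}
\|\del u(t)\|_{H^2}+\|v(t)\|_{H^2}+\|\del_tv(t)\|_{H^1}+\jb{t}^{\beta}\|v(t)\|_{L^\infty}\lesssim\vep ,
\end{equation}
and there are solutions of $\Box u^+=0$, $(\Box+1)v^+=0$ with
\begin{equation}\label{eq scattering}
\aligned
\|\del(u-u^+)(t)\|_{H^2}&\lesssim\vep^3\jb{t}^{-\gamma},\\
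\|(v-v^+)(t)\|_{H^2}+\|\del_t(v-v^+)(t)\|_{H^1}&\lesssim\vep^2\jb{t}^{-\beta}.
\endaligned
\end{equation}
The map $\Scal$ sending $\dd$ to the initial data of $(u^+,v^+)$ is then real analytic from a neighbourhood of $0$ in $\Hcal^2_{\gamma,\beta}$ into $\Hcal^1_{\gamma,\beta}$.
\end{theorem}

Compared with \cite{Ma}, the weights drop from $\gamma>1$ to $\frac13$ and $\frac16$, the regularity drops to $H^3\times H^2$, no boosts are required, and scattering is obtained. In particular $\del u$ need not be integrable and $u$ may be unbounded. Since $v$ and $\del u$ stay bounded, any additional Sobolev regularity of the data persists for all time.

The next result shows that the two sides of $\Rcal$ through $(\frac13,\frac16)$ cannot be moved, even at the price of derivatives. Let $\Scal_2$ and $\Scal_3$ be the quadratic and cubic Taylor terms of $\Scal$ at $0$. On Schwartz data they do not depend on the choice of a point of $\Rcal$.

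\begin{theorem}\label{thm sharp}
Assume the null condition with $b\ne0$. Let $\gamma\ge0$, $0\le\beta<\frac12$, $m\ge0$, and suppose that
\[
\|\Scal_k(\dd)\|_{\Hcal^0_{\gamma,\beta}}\le C\|\dd\|^k_{\Hcal^m_{\gamma,\beta}},\qquad k=2,3,
\]
for all Schwartz data. Then $\beta\le2\gamma-\frac12$ and $\gamma\le2\beta$. In particular $\gamma\ge\frac13$ and $\beta\ge\frac16$.
\end{theorem}

Finally, the null condition cannot be omitted from Theorem \ref{thm main}.

\begin{theorem}\label{thm blowup}
Let $a>0$ and $b,a'\ge0$, as is the case for the nonlinearity $(\del_tu)^2$. For every small $\vep>0$ there are data, each Schwartz seminorm of which is $O(\vep)$, such that \eqref{eq main}--\eqref{eq data} has no $C^2$ solution on $[0,C\vep^{-5}]\times\RR$. The constant $C$ does not depend on $\vep$.
\end{theorem}

Theorem \ref{thm sharp} rules out a $C^3$ scattering map below the threshold. It does not assert blow-up there. That question, the endpoint $(\frac13,\frac16)$, and non-null forms with coefficients of mixed sign are left open.

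\part{The null coordinate framework}

\section{Decomposition of the Klein-Gordon component}\label{sec decomp}

\subsection{Basic notation}
In Part 1 we fix $(\gamma,\beta)\in\Rcal$, so that $\frac13<\gamma<\frac38$ and $\frac16<\beta<\frac14$. We set $z=(t,x)$, $\jb{x}=(1+x^2)^{1/2}$ and
\[
\xi=\frac{t+x}2,\qquad \eta=\frac{t-x}2,\qquad\text{so that}\qquad \Box=\del_\xi\del_\eta,\quad p=\del_\xi u,\quad q=\del_\eta u .
\]
The Fourier transform has kernel $e^{-ix\zeta}$ on $\RR$ and $e^{-i(t\tau+x\zeta)}$ on $\RR^2$. For a frequency $\zeta=\sinh y$ we put
\[
\nu(\zeta)=\zeta/\jb{\zeta}=\tanh y,\qquad \ell(\zeta)=\jb{\zeta}-\zeta=e^{-y}.
\]
Then $\ell'=\nu-1$, $\ \jb{\zeta}^{-1}\lesssim\ell\lesssim\jb{\zeta}$ and $\jb{\zeta}^{-2}\lesssim-\ell'\le2$. Free Klein-Gordon waves are written
\[
E^\pm f(z)=\int e^{\pm i(t\jb{\zeta}+x\zeta)}f(\zeta)\,d\zeta,\qquad t\jb{\zeta}+x\zeta=(\ell+2\zeta)\xi+\ell\eta=\xi/\ell+\ell\eta .
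\]

For $n\in\ZZ$ let $J_n=\{\sinh y:|50y-n|\le1\}$ and $K(n)=\cosh(n/50)$. On $J_n$ we have $\jb{\zeta}\sim K(n)$, and $|J_n|\sim K(n)$. Let $(\psi_n)$ be a smooth partition of unity subordinate to $(J_n)$, with each derivative bounded uniformly in $n$. We write $K=K(n)$ and $K_j=K(n_j)$.

Two indices are \emph{separated} if $|n_1-n_2|\ge5$. In this case, for $\zeta_j=\sinh y_j\in J_{n_j}$,
\begin{equation}\label{eq transversal}
|\nu(\zeta_1)-\nu(\zeta_2)|=\frac{\sinh|y_1-y_2|}{\cosh y_1\cosh y_2}\gtrsim\min(K_1,K_2)^{-2}.
\end{equation}
The following standard bounds are proved in Appendix \ref{sec appendix}.

\begin{lemma}[Bounds on free waves]\label{lem free}
Let $w=E^\pm f$, with $f$ supported in $J_n$ and $\|f\|_{L^2}\le1$. Then
\[
\|w\|_{L^\infty_tL^2_x}\lesssim1,\quad \|w\|_{L^\infty}\lesssim K^{1/2},\quad
\|w\|_{L^\infty_\xi L^2_\eta}+\|w\|_{L^\infty_\eta L^2_\xi}\lesssim K,\quad
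\|w\|_{L^4_\xi L^\infty_\eta}\lesssim K^{3/4}.
\]
If moreover $\|f'\|_{L^2}\lesssim S$, then $|w|\lesssim K^{3/2}(S/|t|)^{1/2}$. Two such waves with separated indices satisfy $\|w_1w_2\|_{L^2(\RR^2)}\lesssim\min(K_1,K_2)$.
\end{lemma}

\subsection{Functional spaces}
For functions on $\{t\ge0\}$, extended by zero, we define
\[
\|p\|_{X_+}=\sum_{j\le2}\|\jb{\xi}^\gamma\del_x^jp\|_{L^2_\xi L^\infty_\eta},\qquad
\|q\|_{X_-}=\sum_{j\le2}\|\jb{\eta}^\gamma\del_x^jq\|_{L^2_\eta L^\infty_\xi},
\]
\[
\|G\|_Y=\sum_{j\le2}\|\jb{\xi}^\gamma\jb{\eta}^\gamma\del_x^jG\|_{L^2(\RR^2)}.
\]
The Leibniz rule and Fubini's theorem give
\begin{equation}\label{eq bilinear}
\|pq\|_Y\lesssim\|p\|_{X_+}\|q\|_{X_-}.
\end{equation}
For a real triple $\bg=(v_0,v_1,G)$ in $H^{3,\beta}\times H^{2,\beta}\times Y$, with norm $\|\bg\|$, let $V\bg$ be the solution of $(\Box+1)v=G$ with data $(v_0,v_1)$.

Let $\chi_S(z)$, $S=1,2,4,\dots$, be a standard smooth dyadic partition of unity. Thus $\chi_S$ is supported in $|z|\le2S$, and also in $|z|\ge S/2$ when $S\ge2$. We decompose $v=V\bg=\sum_Sv_S$, where $v_S=V(\chi_S\bg)$ and the data are multiplied by $\chi_S(0,\cdot)$. By finite speed of propagation,
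\begin{equation}\label{eq support}
v_S=0\quad\text{for }|x|>t+2S .
\end{equation}

\subsection{Basic $L^2$ bounds}
\begin{lemma}[Bound on the source]\label{lem trace}
If $G\in Y$ is supported in $\operatorname{supp}\chi_S$, then for all $n$ and all $\sigma\in\RR$
\[
\big\|\jb{\zeta}^{-1}\widehat G(\jb{\zeta}+\sigma,\zeta)\big\|_{L^2(J_n)}\lesssim K^{-9/4}S^{1/2-2\gamma}\|G\|_Y .
\]
\end{lemma}
\begin{proof}
We have $\jb{\zeta}^2\widehat G=((1-\del_x^2)G)^\wedge$. By duality it is therefore enough to show, for $w$ as in Lemma \ref{lem free}, that
\[
\|\jb{\xi}^{-\gamma}\jb{\eta}^{-\gamma}w\|_{L^2(\operatorname{supp}\chi_S)}\lesssim K^{3/4}S^{1/2-2\gamma}.
\]
On this set $\max(\jb{\xi},\jb{\eta})\sim S$. On the part where $\min(\jb{\xi},\jb{\eta})\sim A$, Lemma \ref{lem free} bounds the $L^2$ norm of $w$ by $\min(KA^{1/2},S^{1/2})\le K^{3/4}A^{3/8}S^{1/8}$. We multiply by $(AS)^{-\gamma}$ and sum over dyadic $A\lesssim S$, using $\gamma<\frac38$.
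\end{proof}

Duhamel's formula reads $v_S(t)=2\operatorname{Re}E^+[f_S(t,\cdot)](t)$, where
\begin{equation}\label{eq duhamel}
4\pi f_S(t,\zeta)=\widehat{\chi_Sv_0}(\zeta)-\frac{i}{\jb{\zeta}}\widehat{\chi_Sv_1}(\zeta)-\frac{i}{\jb{\zeta}}\big(1_{[0,t]}\chi_SG\big)^\wedge(\jb{\zeta},\zeta).
\end{equation}
The function $f_S$ is independent of $t$ for $t\ge2S$. A $\zeta$-derivative of the Fourier transforms in \eqref{eq duhamel} brings down a factor $t$ or $x$, which is $O(S)$. Since $\frac12-2\gamma<-\beta$, Lemma \ref{lem trace} gives, uniformly in $t$,
\begin{equation}\label{eq profile}
\|\del_\zeta^k(\psi_nf_S(t))\|_{L^2}\lesssim_kK^{-9/4}S^{k-\beta}\|\bg\|,\qquad k\ge0 .
\end{equation}
We sum over $n$, and use Lemma \ref{lem free} for the pointwise bound, to get
\begin{equation}\label{eq vS}
\aligned
\|v_S(t)\|_{H^2}+\|\del_tv_S(t)\|_{H^1}&\lesssim S^{-\beta}\|\bg\|,\\
\|v_S(t)\|_{L^\infty}&\lesssim S^{-\beta}\min(1,S/t)^{1/2}\|\bg\|.
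\endaligned
\end{equation}

\subsection{Decomposition into blocks}
We fix $\kappa=(2\beta-\gamma)/4>0$ and a dyadic number $T_0\ge2$ with $T_0^\kappa\ge2$. Let $T\ge T_0$ be dyadic and $\Sigma_T=\{T\le t\le2T\}$.

Let $h$ be a real Schwartz function with $\operatorname{supp}\hat h\subset[-1,1]$, $h(0)=0$ and $h>0$ on $[1,2]$. For example, take $h=th_0$ with $\hat h_0\ge0$ smooth, even, nonzero and supported in $[-\frac12,\frac12]$. Put $h_T=h(t/T)$.

\begin{definition}
A \emph{block} of type $(n,S)$ and sign $\pm$ is a function
\[
w=h_T\sum_{\sigma\in\frac1{2T}\ZZ}e^{i\sigma t}E^\pm f_\sigma
\]
such that the $f_\sigma$ are supported in $J_n$ and
\begin{equation}\label{eq block}
\sum_\sigma\|f_\sigma\|_{L^2}\le1,\qquad \sum_\sigma T|\sigma|\,\|f_\sigma\|_{L^2}^2\le1 .
\end{equation}
If $S\le T/2$, we also require that $f_\sigma=0$ for $\sigma\ne0$ and that $\|\del_\zeta^kf_0\|_{L^2}\le C_kS^k$ for all $k$, with fixed constants $C_k$. The block is then called \emph{free}.
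\end{definition}

\begin{lemma}\label{lem expansion}
Let $j\le2$. On $\Sigma_T$ we have $h_T\del_x^jv_S=\sum_n\lambda_n(w_n^++w_n^-)$, where $w_n^\pm$ are blocks of type $(n,S)$ and
\[
0\le\lambda_n\lesssim K^{j-9/4}S^{-\beta}(\log T)\|\bg\|.
\]
\end{lemma}
\begin{proof}
Complex conjugation exchanges the two signs, and $\del_x$ multiplies the profile by $i\zeta=O(K)$. So it suffices to expand $\psi_nf_S$. If $S\le T/2$, this profile is constant on $\Sigma_T$ and \eqref{eq profile} applies.

Let $S>T/2$ and $B=K^{-9/4}S^{-\beta}\|\bg\|$. The data terms in \eqref{eq duhamel} go into $f_0$. The remaining term is a constant multiple of $\int_0^tg(t')\,dt'$, where $g(t)=e^{-it\jb{\zeta}}\jb{\zeta}^{-1}\psi_n\mathcal F_x(\chi_SG)(t)$. We expand $g$ on $[0,2\pi T]$ in the orthogonal basis $e^{i\sigma t}$, $\sigma\in T^{-1}(\ZZ+\frac12)$:
\[
\int_0^tg\,dt'=\sum_\sigma\frac{e^{i\sigma t}-1}{2\pi iT\sigma}\,g_\sigma,\qquad g_\sigma=\int_0^{2\pi T}e^{-i\sigma t}g\,dt .
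\]
Lemma \ref{lem trace} gives $\|g_\sigma\|_{L^2}\lesssim B$. Also $\|g\|_{L^2_{t,\zeta}}\lesssim K^{-3}S^{-\gamma}\|\bg\|\le B$, so Parseval's identity gives $\sum\|g_\sigma\|_{L^2}^2\lesssim TB^2$. We use the first bound for $|\sigma|\le1$, and the second, with the Cauchy-Schwarz inequality, for $|\sigma|>1$. This yields
\[
\sum_\sigma\frac{\|g_\sigma\|_{L^2}}{T|\sigma|}\lesssim B\log T,\qquad \sum_\sigma\frac{\|g_\sigma\|^2_{L^2}}{T|\sigma|}\lesssim B^2\log T ,
\]
which is \eqref{eq block} after normalization.
\end{proof}

For $\mu>0$ we write $w=w^{\le\mu}+w^{>\mu}$, according to whether $|\sigma|\le\mu$ or $|\sigma|>\mu$. Then $w^{\le\mu}$ is a block of the same type, and its frequency in the variable $\eta$ lies within $\mu+1/T$ of $\pm\ell(J_n)$. For a free block $w^{>\mu}=0$.

\begin{lemma}[Bounds on blocks]\label{lem block}
A block of type $(n,S)$ satisfies, with $s=\min(1,S/T)$,
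\[
\|w\|_{L^2(\RR^2)}\lesssim T^{1/2},\qquad \|w^{>\mu}\|_{L^2(\RR^2)}\lesssim\mu^{-1/2},\qquad \|w\|_{L^\infty}\lesssim\min(K^{1/2},K^{3/2}s^{1/2}),
\]
\[
\|w\|_{L^\infty_\xi L^2_\eta}\lesssim K,\qquad \|w\|_{L^4_\xi L^\infty_\eta}\lesssim K^{3/4}.
\]
Two blocks with separated indices satisfy $\|w_1w_2\|_{L^2(\RR^2)}\lesssim\min(K_1,K_2)$. This remains true if one of them is translated in $x$.
\end{lemma}
\begin{proof}
Plancherel's theorem in $x$, periodicity in $t$ of the sum over $\sigma$, and the decay of $h$ give
\[
\|w^{>\mu}\|_{L^2}^2\lesssim T\sum_{|\sigma|>\mu}\|f_\sigma\|_{L^2}^2\le\mu^{-1}.
\]
The other bounds follow from Lemma \ref{lem free} and the triangle inequality. For the factor $s^{1/2}$ in a free block we use $|h_T||t|^{-1/2}\lesssim T^{-1/2}$, which holds because $h(0)=0$.
\end{proof}

\section{Trilinear estimate along characteristics}\label{sec trilinear}

\subsection{Basic bounds}
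For a function $H$ we define
\[
\Ncal(H)=\Big\|\sup_I\Big|\int_IH(\xi,\eta)\,d\eta\Big|\,\Big\|_{L^2_\xi},
\]
where $I$ ranges over the intervals with $\{\xi\}\times I\subset\Sigma_T$. Let $\widetilde H(\xi,l)$ be the Fourier transform of $H$ in $\eta$. Since $|I|\le T$,
\begin{align}
\Ncal(H)&\le\|H\|_{L^2_\xi L^1_\eta(\Sigma_T)}\lesssim T^{1/2}\|H\|_{L^2(\Sigma_T)},\label{eq N1}\\
\Ncal(H)&\lesssim\int\min(T,|l|^{-1})\,\|\widetilde H(\cdot,l)\|_{L^2}\,dl .\label{eq N2}
\end{align}
If $\widetilde H=0$ for $|l|<\mu$, then
\begin{equation}\label{eq N3}
\Ncal(H)\lesssim\mu^{-1/2}\|H\|_{L^2(\RR^2)},\qquad \Ncal(H)\lesssim\mu^{-1}\|H\|_{L^2_\xi L^\infty_\eta}.
\end{equation}
The first bound follows from \eqref{eq N2}. For the second, write $H=\del_\eta(\Gamma*_\eta H)$, where $\widehat\Gamma(l)=1/(il)$ for $|l|\ge\mu$ and $\|\Gamma\|_{L^1}\lesssim\mu^{-1}$. An integration by parts also gives
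\begin{equation}\label{eq N4}
\Ncal(h_T^{-3}H)\lesssim\Ncal(H).
\end{equation}

From now on $w_1,w_2,w_3$ are blocks of types $(n_j,S_j)$. We denote their three frequencies $K_j$, in increasing order, by $K_*\le M\le K^*$, and set
\[
\Pi=S_1S_2S_3,\qquad \Lcal=(K_*M)^{9/4}(K^*)^{1/4},\qquad \theta=T^{\kappa-1}M^3 .
\]
By \eqref{eq N1} and Lemma \ref{lem block} we always have the crude bound
\begin{equation}\label{eq crude}
\Ncal(w_1w_2w_3)\lesssim T(K_*M)^{1/2}.
\end{equation}
Until Section \ref{subsec sum} we assume that $K^*\le T^8$.

\subsection{Products of two free blocks}
We call a function \emph{negligible} if it is $O(T^{-A})$ on $\Sigma_T$ for every $A$. By \eqref{eq N1}, the product of a negligible function and a block has $\Ncal=O(T^{-A})$ for every $A$.

Let $\varphi\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$. For free blocks $w_j=h_TE^{\iota_j}f_j$, $j=1,2$, and $\alpha>0$ we put
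\[
W_\alpha=h_T^2\iint e^{i\Phi}\varphi\Big(\frac{\zeta_1-\zeta_2}{\alpha}\Big)f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1d\zeta_2,\qquad \Phi=\sum_{j=1,2}\iota_j(t\jb{\zeta_j}+x\zeta_j).
\]

\begin{lemma}\label{lem negligible}
Let $w_1,w_2$ be free, and let $S=\max(S_1,S_2)$.
\begin{enumerate}
\item If they are separated and $S\le T^{1-\kappa}M^{-2}$, then $w_1w_2$ is negligible.
\item If they are not separated, then $w_1w_2-W_\alpha$ is negligible, where $\alpha=\theta S$ for opposite signs and $\alpha=\theta S+\theta^{1/2}$ for equal signs.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector field $D=\iota_1\del_{\zeta_1}-\iota_2\del_{\zeta_2}$ satisfies $D\Phi=td$, where $d=\nu(\zeta_1)-\nu(\zeta_2)$. We integrate by parts repeatedly with $(itd)^{-1}D$. A derivative of $f_1f_2$ costs $S$, and
\[
\|\del^jf_1\|_{L^1}\|\del^kf_2\|_{L^1}\lesssim T^8S^{j+k}.
\]
So it suffices to check that each step gains $T^{-\kappa}$. Recall that $\nu^{(k)}=O(\jb{\zeta}^{-k-2})$ for $k\ge1$.

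In case (1), \eqref{eq transversal} gives $|d|\gtrsim M^{-2}$ and $|D^kd|\lesssim|d|$. The gain is $SM^2/T\le T^{-\kappa}$.

In case (2), $K_1\sim K_2\sim M$, and $|d|\sim M^{-3}|\zeta_1-\zeta_2|\gtrsim M^{-3}\alpha$ on the support of $1-\varphi$. For opposite signs $D=\pm(\del_{\zeta_1}+\del_{\zeta_2})$. This field annihilates the cutoff, and the mean value theorem gives $|D^kd|\lesssim|d|$. The gain is $SM^3/(T\alpha)=T^{-\kappa}$.

For equal signs a derivative of the cutoff costs $\alpha^{-1}$, and $|D^kd|\lesssim M^{-3}\lesssim\alpha^{-1}|d|$ for $k\ge1$. The gain is $(S+\alpha^{-1})M^3/(T\alpha)\le T^{-\kappa}$.
\end{proof}

The next lemma governs the resonant interaction. For two waves with the same sign and nearly equal frequencies, the resonance relation confines both frequencies to a short interval.

\begin{lemma}\label{lem schur}
Let $w_1,w_2$ be free, of the same sign and not separated. Let $w_3$ be separated from both. Then
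\[
\Ncal(W_\alpha w_3)\lesssim(\log T)\,K_*M\,\min(1,\alpha S_1)^{1/2}\min(1,\alpha S_2)^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume that the common sign is $+$. Let $\iota$ be the sign of $w_3$. The function $h_T^3$ is an integral of exponentials $e^{i\sigma t}$ against a measure of bounded mass. By \eqref{eq block} it is thus enough to bound $\Ncal(H)$, uniformly in $\sigma\in\RR$ and in $f_3$ supported in $J_{n_3}$ with $\|f_3\|_{L^2}\le1$, for
\[
H=\iiint e^{i(\Lambda+2\zeta)\xi+i\Lambda\eta}\,\varphi\Big(\frac{\zeta_1-\zeta_2}{\alpha}\Big)f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)\,d\zeta_1d\zeta_2d\zeta_3 .
\]
Here
\[
\zeta=\zeta_1+\zeta_2+\iota\zeta_3,\qquad \Lambda=\sigma+\ell(\zeta_1)+\ell(\zeta_2)+\iota\ell(\zeta_3).
\]
Let $\delta_0$ be the Dirac mass. By Plancherel's theorem and duality, for almost every $l$,
\[
\|\widetilde H(\cdot,l)\|_{L^2}\lesssim\sup_{\|g\|_{L^2}=1}\iiint_{|\zeta_1-\zeta_2|\le\alpha}\delta_0(\Lambda-l)\,|f_1f_2|\,|f_3(\zeta_3)|\,|g(\zeta)|\,d\zeta_1d\zeta_2d\zeta_3 .
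\]
By the Cauchy-Schwarz inequality this is at most $(A_1A_2)^{1/2}$. Here $A_1$ is the supremum of
\begin{equation}\label{eq fibre}
\iint_\Omega\delta_0(\Lambda-l)\,|f_1(\zeta_1)f_2(\zeta_2)|\,d\zeta_1d\zeta_2
\end{equation}
when $\zeta_3$ is held fixed, and $A_2$ is its supremum when $\zeta$ is held fixed. In both cases $\Omega$ is the convex set defined by $|\zeta_1-\zeta_2|\le\alpha$ and $\zeta_j\in J_{n_j}$, $j=1,2,3$.

For $j=1,2$, the derivative $\del_{\zeta_j}\Lambda$ equals $\nu(\zeta_j)-1$ when $\zeta_3$ is fixed, and $\nu(\zeta_j)-\nu(\zeta_3)$ when $\zeta$ is fixed. In each case the two derivatives have one and the same sign throughout $\Omega$. Their absolute values are at least some $\omega$, where $\omega\sim M^{-2}$ in the first case and $\omega\sim K_*^{-2}$ in the second, by \eqref{eq transversal}.

It follows that between two points of $\Omega\cap\{\Lambda=l\}$ the increments satisfy $\Delta\zeta_1\Delta\zeta_2\le0$. They also satisfy $|\Delta\zeta_1-\Delta\zeta_2|\le2\alpha$. So on this set each $\zeta_j$ stays in an interval $I_j$ of length $2\alpha$. By the Cauchy-Schwarz inequality, \eqref{eq fibre} is at most
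\[
\omega^{-1}\|f_1\|_{L^2(I_1)}\|f_2\|_{L^2(I_2)}.
\]
Since $\|f_j\|_{L^\infty}^2\le2\|f_j\|_{L^2}\|f_j'\|_{L^2}\lesssim S_j$, we have $\|f_j\|_{L^2(I_j)}\lesssim\min(1,\alpha S_j)^{1/2}$.

Finally, $\Lambda$ ranges over an interval of length $O(T^8)$, so the integral in \eqref{eq N2} costs a factor $\log T$.
\end{proof}

\subsection{Products of three blocks}
\begin{proposition}\label{prop blocks}
If $K^*\le T^8$, then
\begin{equation}\label{eq blocks}
\Ncal(w_1w_2w_3)\lesssim T^\kappa\Lcal\,\min(1,\Pi/T^2)^\beta .
\end{equation}
\end{proposition}
\begin{proof}
Note that $\min(1,\Pi/T^2)^\beta\ge T^{-1/2}$, so negligible terms may be discarded. Either all the $n_j$ lie within distance $8$ of each other, or one of them is separated from the other two.

\medskip\noindent{\bf Case 1: $|n_i-n_j|\le8$ for all $i,j$.}
All frequencies are comparable to $M$, and $\Lcal\sim M^{19/4}$. Since $e^{1/5}<\frac54$, the sets $\ell(J_{n_j})$ lie in an interval $[l_0,\frac54l_0]$ with $l_0\gtrsim M^{-1}$. Hence
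\[
|\pm\ell(\zeta_1)\pm\ell(\zeta_2)\pm\ell(\zeta_3)|\ge\tfrac34l_0 .
\]
Put $\mu=l_0/20$. If $\mu<1/T$, then $M\gtrsim T$ and \eqref{eq crude} suffices.

Otherwise the $\eta$-frequency of $\prod w_j^{\le\mu}$ is at least $15\mu-6\mu\ge\mu$ in absolute value. Let $s_j=\min(1,S_j/T)$. Interpolation in Lemma \ref{lem block} gives
\[
\|w_j^{\le\mu}\|_{L^6_\xi L^\infty_\eta}\lesssim(M^{3/2}s_j^{1/2})^{1/3}(M^{3/4})^{2/3}=Ms_j^{1/6}.
\]
So by \eqref{eq N3},
\[
\Ncal\Big(\prod w_j^{\le\mu}\Big)\lesssim M^4(s_1s_2s_3)^{1/6}\le M^4\min(1,\Pi/T^3)^{1/6}\le M^4\min(1,\Pi/T^2)^\beta .
\]
The last step uses $\Pi\ge1$ and $\frac16<\beta<\frac14$.

The rest of $w_1w_2w_3$ consists of three terms, each a product of some $w_j^{>\mu}$ and two blocks. Take $j=3$, say, and call the two blocks $w_1,w_2$ again. The term vanishes unless $S_3>T/2$, and then $s_1\le2\min(1,\Pi/T^2)$. By \eqref{eq N1} it contributes at most
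\[
\|w_3^{>\mu}\|_{L^2}\|w_1\|_{L^\infty}\|w_2\|_{L^\infty_\xi L^2_\eta}\lesssim M^3s_1^{1/2}\lesssim M^3\min(1,\Pi/T^2)^\beta .
\]

\medskip\noindent{\bf Case 2: $w_3$ is separated from $w_1$ and $w_2$.}
If $K_1\le K_2$, then \eqref{eq N1} and Lemma \ref{lem block} give
\begin{equation}\label{eq pairing}
\Ncal(w_1w_2w_3)\lesssim\|w_1\|_{L^\infty_\xi L^2_\eta}\|w_2w_3\|_{L^2}\lesssim K_1\min(K_2,K_3)=K_*M .
\end{equation}
By symmetry the bound $K_*M$ holds in general. This settles the case $\Pi\ge T^2$.

Assume $\Pi<T^2$ and relabel so that $S_1\le S_2$. Put $T_*=T^{1-\kappa}M^{-2}$, so that $T_*\le T/2$. If $S_1>T_*$, then $1\le T^{2\kappa}M^4\Pi/T^2$, and \eqref{eq pairing} implies \eqref{eq blocks}. If $S_1,S_3\le T_*$, then $w_1w_3$ is negligible by Lemma \ref{lem negligible}(1). We may therefore assume that $S_3>T_*$. Then
\[
\Theta:=\theta K^*S_1S_2\le T^{2\kappa}K^*M^5\,\Pi/T^2 .
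\]
Since $\beta<\frac14$, it is enough to prove that, up to negligible terms,
\begin{equation}\label{eq goal}
\Ncal(w_1w_2w_3)\lesssim(\log T)\,K_*M\,\Theta^\beta .
\end{equation}
By \eqref{eq pairing} we may assume that $\Theta\le c_0$, a small absolute constant. Then $S_2\le T_*$, so $w_1$ and $w_2$ are free. If they are separated, their product is negligible. If not, we replace it by $W_\alpha$ as in Lemma \ref{lem negligible}(2), and $K_1\sim K_2\sim M$.

\smallskip\noindent\emph{Equal signs.} Here $\alpha=\theta S_2+\theta^{1/2}$. If $\theta S_2\ge\theta^{1/2}$, then $\alpha S_1\le2\theta S_1S_2$. Otherwise $\alpha^2S_1S_2\le4\theta S_1S_2$. In both cases Lemma \ref{lem schur} gives $\Ncal(W_\alpha w_3)\lesssim(\log T)K_*M\Theta^{1/2}$.

\smallskip\noindent\emph{Opposite signs.} Here $\alpha=\theta S_2$, so $T^{-1}\le\alpha\le c_0/K^*$. Put $\mu=\frac14\min_{J_{n_3}}\ell\gtrsim1/K^*$. For $c_0$ small we have $5\alpha\le\mu$. The $\eta$-frequency of $W_\alpha$ is at most $2\alpha+2/T$ in absolute value. So that of $W_\alpha w_3^{\le\mu}$ is at least $4\mu-\mu-2\alpha-3/T\ge\mu$.

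Moreover, $W_\alpha$ is the convolution in $x$ of $w_1w_2$ with a kernel of bounded $L^1$ norm. By \eqref{eq N3}, \eqref{eq N1} and Minkowski's inequality,
\begin{align*}
\Ncal(W_\alpha w_3^{\le\mu})&\lesssim\mu^{-1/2}\|w_1\|_{L^\infty}\sup_{x'}\|w_2(t,x-x')\,w_3^{\le\mu}\|_{L^2},\\
\Ncal(W_\alpha w_3^{>\mu})&\lesssim\|w_3^{>\mu}\|_{L^2}\|w_1\|_{L^\infty}\|w_2\|_{L^\infty_\xi L^2_\eta}.
\end{align*}
By Lemma \ref{lem block}, both right-hand sides are $\lesssim(K^*M^3S_1/T)^{1/2}M\le M\Theta^{1/2}$.

As $\Theta\le1$ and $\beta<\frac12$, this proves \eqref{eq goal}.
\end{proof}

\subsection{Summation}\label{subsec sum}
Let $I_\pm F(t,x)=\int_0^tF(t',x\pm(t-t'))\,dt'$. Thus $I_+$ integrates in $\eta$ and $I_-$ integrates in $\xi$, starting from $t=0$. Both commute with $\del_x$.

\begin{proposition}[Source bound for the wave equation]\label{prop trilinear}
Let $F=\prod_{i=1}^3V\bg_i$ and $A=\prod_{i=1}^3\|\bg_i\|$. Then $\|I_\pm F\|_{X_\pm}\lesssim A$. The integrals $F_\pm(x)=\int_0^\infty F(t',x\mp t')\,dt'$ converge in $H^{2,\gamma}$, and
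\[
\|F_\pm\|_{H^{2,\gamma}}+\jb{t}^\gamma\|I_\pm F(t,\cdot)-F_\pm(\cdot\pm t)\|_{H^2}\lesssim A .
\]
\end{proposition}
\begin{proof}
By reflection it suffices to treat the sign $+$. By \eqref{eq vS}, $F$ is the sum, in $L^\infty_tH^2_x$, of the products $F_{\mathbf S}=\prod_i(V\bg_i)_{S_i}$ over $\mathbf S=(S_1,S_2,S_3)$.

Fix $j\le2$ and a dyadic $T\ge T_0$, and put $R=\max(T^2,\Pi)$. We expand $h_T^3\del_x^jF_{\mathbf S}$ on $\Sigma_T$ by the Leibniz rule and Lemma \ref{lem expansion}. Each product of three blocks has a coefficient
\[
\lesssim(K^*)^2(K_*MK^*)^{-9/4}\,\Pi^{-\beta}(\log T)^3A=\Lcal^{-1}\Pi^{-\beta}(\log T)^3A .
\]
There are $O((\log T)^3)$ triples $(n_1,n_2,n_3)$ with $K^*\le T^8$, and to these we apply Proposition \ref{prop blocks}. To the others we apply \eqref{eq crude}, noting that
\[
\sum_{K^*>T^8}T(K_*M)^{1/2}\Lcal^{-1}\lesssim T^{-1}.
\]
With \eqref{eq N4} we obtain
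\begin{equation}\label{eq slab}
\Ncal(\del_x^jF_{\mathbf S})\lesssim T^{2\kappa}R^{-\beta}A .
\end{equation}
By \eqref{eq support}, on $\Sigma_T\cap\operatorname{supp}F_{\mathbf S}$ we have $\jb{\xi}\lesssim T+\min S_i\lesssim R^{1/2}$. Hence
\[
\Ncal(\jb{\xi}^\gamma\del_x^jF_{\mathbf S})\lesssim T^{2\kappa}R^{\gamma/2-\beta}A\le R^{-\kappa}A ,
\]
which is summable over all dyadic $T,S_1,S_2,S_3$.

On $\{0\le t\le T_0\}$ we use \eqref{eq support}, \eqref{eq vS} and the algebra property of $H^2$. They bound the $L^2_\xi L^1_\eta$ norm of $\jb{\xi}^\gamma\del_x^jF_{\mathbf S}$ by $C\Pi^{\gamma/3-\beta}A$, which is also summable.

This proves the bounds on $I_+F$ and $F_+$, and the convergence. For the rate, we sum \eqref{eq slab} over $T\ge t/2$ only and use $1\le T^{-\gamma}R^{\gamma/2}$.
\end{proof}

\part{Model problem}

\section{Global existence and scattering}\label{sec existence}
In this section we prove Theorem \ref{thm main}. After lowering the exponents we may assume that $(\gamma,\beta)\in\Rcal$. By time reversal it is enough to consider $t\ge0$.

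\subsection{Fixed point argument}
Let $p_0=u_1+u_0'$ and $q_0=u_1-u_0'$. For $G\in Y$ define
\begin{equation}\label{eq iteration}
v=V(v_0,v_1,G),\qquad p=p_0(x+t)+I_+(v^3),\qquad q=q_0(x-t)+I_-(v^3),
\end{equation}
and $\Psi(\dd,G)=bpq$. By Proposition \ref{prop trilinear} and \eqref{eq bilinear}, $\Psi$ is a bounded polynomial map from $\Hcal^2_{\gamma,\beta}\times Y$ to $Y$. For $\|G\|_Y,\|G'\|_Y\le\vep\le1$ it satisfies
\[
\|\Psi(\dd,G)\|_Y\lesssim\vep^2,\qquad \|\Psi(\dd,G)-\Psi(\dd,G')\|_Y\lesssim\vep^3\|G-G'\|_Y .
\]
So for small $\vep$ there is a fixed point $G$ with $\|G\|_Y\lesssim\vep^2$. By the analytic implicit function theorem, it depends analytically on $\dd$.

Since $G\in L^2_tH^2_x$, we have $v\in C_tH^3\cap C^1_tH^2$. Then $p,q\in C_tH^2\cap C_t^1H^1$, and in turn $v\in C_t^2H^1$.

Put $u=u_0+\frac12\int_0^t(p+q)\,dt'$. From $\del_\eta p=\del_\xi q=v^3$ we get $\del_t(p-q)=\del_x(p+q)$, and hence $\del_xu=\frac12(p-q)$. Thus $\del_\xi u=p$ and $\del_\eta u=q$, and $(u,v)$ is a global $C^2$ solution. Uniqueness among $C^2$ solutions is the usual energy argument in backward light cones.

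The bounds \eqref{eq bounds} follow from $\|p\|_{X_+}+\|q\|_{X_-}\lesssim\vep$ and from \eqref{eq vS} summed over $S$.

\subsection{Conclusion of the proof}
Let $F=v^3$. Define $u^+$, up to a constant, by
\[
\del_\xi u^+=(p_0+F_+)(x+t),\qquad \del_\eta u^+=(q_0+F_-)(x-t).
\]
Proposition \ref{prop trilinear} gives the first line of \eqref{eq scattering}, and shows that the data of $\del u^+$ lie in $H^{2,\gamma}$.

Let $v^+=\sum_S2\operatorname{Re}E^+f_S(\infty,\cdot)$. The difference $f_S(t)-f_S(\infty)$ involves only $G$, and it vanishes for $S\le t/2$. Lemma \ref{lem trace} then gives the second line of \eqref{eq scattering}.

The contribution of $\chi_SG$ to $v^+$ is a free solution, which by \eqref{eq support} is supported in $|x|\le4S$ at time $2S$. Its data at $t=0$ are therefore supported in $|x|\le6S$. By Lemma \ref{lem trace} their $H^2\times H^1$ norm is $\lesssim S^{1/2-2\gamma}\|G\|_Y$. Because $\beta<2\gamma-\frac12$, these data are summable in $H^{2,\beta}\times H^{1,\beta}$.

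Thus $\Scal(\dd)$ is a bounded polynomial in $(\dd,G)$ with values in $\Hcal^1_{\gamma,\beta}$, and so it is analytic in $\dd$. \qed

\section{Optimality of the exponents}\label{sec sharp}
We prove Theorem \ref{thm sharp}. By \eqref{eq iteration} and \eqref{eq duhamel}, the Klein-Gordon part of $\Scal_2(\dd)$ has the profile
\[
f(\zeta)=\frac{-ib}{4\pi\jb{\zeta}}\big(1_{t\ge0}\,pq\big)^\wedge(\jb{\zeta},\zeta),
\]
and the $p$-component of $\Scal_3(\dd)$ is $\int_{-\xi}^\infty v^3\,d\eta$. In these formulas $p,q,v$ are the free solutions with data $\dd$. Below, $R$ is a large parameter.

\subsection{The quadratic term}
Let $\rho\in C_c^\infty(1,2)$ be nonnegative and nonzero. Take $v=0$ and
\[
p=\rho(\xi/R)\cos\xi,\qquad q=\rho(\eta/R)\cos\eta .
\]
Replacing $u_0$ by a function that is constant near each end of the line is harmless, since only $u_0'$ enters the norms and the equations. To have Schwartz data we may also let $R$ run through values for which $\int u_0'\,dx=0$, and this identity holds for every $R$ because $q_0(x)=p_0(-x)$. We have $\|\dd\|_{\Hcal^m_{\gamma,\beta}}\lesssim R^{1/2+\gamma}$.

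The product $pq$ is supported in $t>0$, and $\widehat{pq}(\jb{\zeta},\zeta)=2\hat p(e^y)\hat q(e^{-y})$ for $\zeta=\sinh y$. Hence $|f|\gtrsim R^2$ for $|\zeta|\le c_1/R$, with a small constant $c_1>0$.

By Sobolev embedding in the variable $\zeta$, the $\Hcal^0_{\gamma,\beta}$ norm of $\Scal_2(\dd)$ controls $\|f\|_{L^r}$ for $\frac1r=\frac12-\beta$. The hypothesis therefore gives $R^{3/2+\beta}\lesssim R^{1+2\gamma}$, that is, $\beta\le2\gamma-\frac12$.

\subsection{The cubic term}
By polarization and complexification, the hypothesis bounds
\[
P^+(\xi)=\int_{-\xi}^\infty w_1w_2w_3\,d\eta
\]
in the norm $\|\jb{\xi}^\gamma\cdot\|_{L^2}$, for complex free Klein-Gordon solutions $w_j$ with Schwartz data. The bound is a constant times the product of the $H^{m+1,\beta}\times H^{m,\beta}$ norms of these data. The integral converges absolutely, since $w_j=O(|t|^{-1/2})$.

Let $\rho\in C_c^\infty(-1,1)$ be even, nonnegative and nonzero, and take
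\[
w_1=w_2=\int e^{i(\xi/l+\eta l)}\rho(R^{1/2}(l-1))\,dl,\qquad w_3=\int e^{-i(\xi/l+\eta l)}\rho(R(l-2))\,dl .
\]
The data of $w_1$ have norm $\lesssim R^{(\beta-1/2)/2}$, and those of $w_3$ have norm $\lesssim R^{\beta-1/2}$. The product of the three norms is thus $\lesssim R^{2\beta-1}$.

Since $w_j(-z)=\overline{w_j(z)}$, the function $P(\xi)=P^+(\xi)+\overline{P^+(-\xi)}$ is the integral of $w_1w_2w_3$ over all $\eta\in\RR$. So
\[
P(\xi)=2\pi\iint e^{i\xi\left(\frac1{l_1}+\frac1{l_2}-\frac1{l_1+l_2}\right)}\rho(R^{1/2}(l_1-1))\,\rho(R^{1/2}(l_2-1))\,\rho(R(l_1+l_2-2))\,dl_1dl_2 .
\]
On the support, $(l_j-1)^2$ and $l_1+l_2-2$ are $O(1/R)$, so the bracket in the phase equals $\frac32+O(1/R)$. The amplitude is nonnegative and its integral is $\sim R^{-3/2}$. Hence $|P(\xi)|\gtrsim R^{-3/2}$ for $|\xi|\le c_1R$, with $c_1$ small.

It follows that $R^{\gamma-1}\lesssim R^{2\beta-1}$, that is, $\gamma\le2\beta$. \qed

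\section{Blow-up without the null condition}\label{sec blowup}
We prove Theorem \ref{thm blowup}. The Klein-Gordon propagator changes sign, but it acts with a positive kernel on each mode $e^{n\eta}$. We therefore use power series in $e^\eta$.

\subsection{Construction of the initial data}
We look for a solution of the form
\begin{equation}\label{eq series}
u=\sum_{n\ge1}\frac{\vep^n}{n}q_n(\xi)e^{n\eta},\qquad v=\sum_{n\ge1}\vep^nv_n(\xi)e^{n\eta},\qquad\xi\ge-1 .
\end{equation}
With products of sequences understood as Cauchy products, \eqref{eq main} becomes
\begin{equation}\label{eq ode}
q_n'=(v^3)_n,\qquad p_n=\frac{(v^3)_n}{n},\qquad nv_n'+v_n=G_n:=(aq^2+bpq+a'p^2)_n .
\end{equation}
At $\xi=-1$ we prescribe $q_1=1$, $q_n=0$ for $n\ge2$, and $v_n=0$ for all $n$. The system is triangular, and
\[
v_n(\xi)=\frac1n\int_{-1}^\xi e^{-(\xi-\xi')/n}G_n(\xi')\,d\xi' .
\]
By induction on $n$, all coefficients are smooth, nonnegative and nondecreasing on $[-1,\infty)$, and $v_n\le G_n$.

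For $r>0$ let $P_k,Q_k,V_k$ be the sums over $n\le k$ of $p_nr^n$, $q_nr^n$, $v_nr^n$. Then
\[
V_{k+1}\le C(P_k+Q_k)^2,\qquad P_{k+1}\le V_k^3,\qquad Q_{k+1}\le r+(\xi+1)V_k^3 .
\]
If $(\xi+2)r^5$ is small, induction on $k$ gives $P_k,Q_k\le2r$ and $V_k\le16Cr^2$.

The system \eqref{eq ode} is a polynomial ordinary differential equation for $(q,v)$, without constant term, in the Banach algebra with norm $\sum|a_n|r^n$. So every $\xi$-derivative of the coefficient sequences is also $O(r)$ in this norm.

On the half-line $t=0$, $x\ge-2$ we apply this with $\xi=x/2$ and $r=2\vep e^{-x/2}$. The factor $2$ absorbs the powers of $n$ that come from $\eta$-derivatives. For small $\vep$, the Cauchy data of \eqref{eq series} and all their derivatives are therefore $O(\vep e^{-x/2})$. We multiply them by a fixed smooth cutoff, supported in $x>-2$ and equal to $1$ for $x\ge-1$. These are the data of Theorem \ref{thm blowup}.

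\subsection{Divergence of the series}
We now absorb $\vep^n$ into the coefficients, so that \eqref{eq ode} holds with $q_1=\vep$. Let $[-1,\xi^*)$ be the maximal interval on which the solution exists in $\ell^1$. For small $\vep$ we have $\xi^*>0$. We claim that $\xi^*\lesssim\vep^{-5}$.

Let $L\ge1$, $\xi_0=0$, $\xi_{j+1}=\xi_j+2^{1-j}L$ and $m_j=q_{6^j}(\xi_j)$. For $\xi\ge\xi_j$ we have $G_{2\cdot6^j}\ge am_j^2$. So for $\xi\ge\xi_j+2^{-j}L$,
\[
v_{2\cdot6^j}(\xi)\ge am_j^2\big(1-e^{-12^{-j}/2}\big)\ge\tfrac a4\,12^{-j}m_j^2 .
\]
Integrating the first equation of \eqref{eq ode} gives
\[
m_{j+1}\ge(a/4)^3L\,B^{-j}m_j^6,\qquad B=2\cdot12^3 .
\]
The numbers $M_j=((a/4)^3L)^{1/5}m_j$ thus satisfy $M_{j+1}\ge B^{-j}M_j^6$. Since $m_0=\vep$, we can arrange $M_0=B$ with $L\sim\vep^{-5}$. By induction $M_j\ge B^{j+1}$. As $\xi_j\le4L$, we get $\sum_nq_n(4L)=\infty$, and so $\xi^*\le4L$.

Suppose that a $C^2$ solution with our data exists for $0\le t\le4L$. In the triangle $\{t\ge0,\ \xi<\xi^*,\ \eta<0\}$ the series \eqref{eq series} define a smooth solution with the same data on the base, so the two solutions agree there. Then $\del_\eta u+v$ is bounded on this triangle. Letting $\eta\uparrow0$ shows that $\sum_n(q_n+v_n)(\xi)$ stays bounded as $\xi\uparrow\xi^*$. This contradicts the maximality of $\xi^*$. \qed

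\appendix

\section{Basic bounds on free waves}\label{sec appendix}
We prove Lemma \ref{lem free}. The first two bounds follow from Plancherel's theorem and from $|J_n|\sim K$.

Let $l_0=e^{-n/50}$, so that $K^{-1}\lesssim l_0\lesssim K$. Taking $l=\ell(\zeta)$ as the variable of integration,
\[
w=\int e^{\pm i(\xi/l+\eta l)}g(l)\,dl,\qquad \|g\|_{L^2}\lesssim(K/l_0)^{1/2}\lesssim K .
\]
Plancherel's theorem in $\eta$ gives the $L^\infty_\xi L^2_\eta$ bound, and reflection in $x$ gives the $L^\infty_\eta L^2_\xi$ bound.

Van der Corput's lemma states that $|\int_Ie^{i\phi}|\lesssim(\inf_I|\phi''|)^{-1/2}$ on any interval $I$; see \cite[Chapter VIII]{Stein}. It gives
\[
\Big|\int_{\ell(J_n)}e^{i(\xi/l+\eta l)}dl\Big|\lesssim l_0^{3/2}|\xi|^{-1/2},\qquad
\Big|\int_{J_n}e^{i(t\jb{\zeta}+x\zeta)}d\zeta\Big|\lesssim K^{3/2}|t|^{-1/2}.
\]
By the Hardy-Littlewood-Sobolev inequality, convolution with $|\xi|^{-1/2}$ maps $L^{4/3}$ to $L^4$. So the first estimate and the $TT^*$ argument yield
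\[
\|w\|_{L^4_\xi L^\infty_\eta}\lesssim l_0^{3/4}\|g\|_{L^2}\lesssim K^{3/4}.
\]
The second estimate yields the pointwise decay, because $\|\check f\|_{L^1}\lesssim(\|f\|_{L^2}\|f'\|_{L^2})^{1/2}\lesssim S^{1/2}$.

For the bilinear bound, consider the map
\[
(\zeta_1,\zeta_2)\mapsto(\jb{\zeta_1}\pm\jb{\zeta_2},\ \zeta_1\pm\zeta_2)
\]
on $J_{n_1}\times J_{n_2}$. It is injective, because its first component is strictly monotone on each level set of the second. Its Jacobian has absolute value $|\nu(\zeta_1)-\nu(\zeta_2)|$. The bound now follows from Plancherel's theorem and \eqref{eq transversal}. \qed

\end{document}
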